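\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand\abs[1]{\left|#1\right|}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Computing Stahl compacts, Chebotarev continua and\\ Jenkins--Strebel differentials in polynomial time}
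\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

An algebraic function becomes single-valued once the plane is suitably cut, and one system of cuts has the least logarithmic capacity. This set, the Stahl compact, bounds the domain in which the diagonal Pad\'e approximants of the function converge in capacity \cite{Stahl97}. Its oldest instance is Chebotarev's problem, published by P\'olya in 1929 \cite{Polya}: find the continuum of least capacity through $n$ given points. A closely related extremal problem defines the extremal length of a closed curve on a Riemann surface.

In each case the solution is described by a quadratic differential whose zeros are unknown. They satisfy transcendental equations, and these equations depend on a graph which is also unknown. To compute the solution one has to find the right graph among exponentially many, and to cope with zeros that collide.

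\subsection{Existing algorithms}

Lavrentiev and Goluzin described the structure of the Chebotarev continuum \cite[Ch.~IV]{Goluzin}. Explicit solutions are due to Kuz'mina for three points and to Fedorov for four points with a symmetry. Ortega-Cerd\`a and Pridhnani \cite{OP} review this work and give a numerical method which treats one combinatorial type at a time, with examples of up to six points.

For any number of points, Bertola \cite{Bertola} applies gradient descent to the real parts of the periods of a hyperelliptic curve. This works well in practice. It rests on genericity assumptions, has no bound on the running time, and for disconnected sets it may stop at any of several solutions of the period equations. The Stahl compact of a general algebraic function is usually guessed from plots of the poles of Pad\'e approximants, see for instance \cite{DIKS}.

Wolf \cite{Wolf} obtained Jenkins--Strebel differentials from harmonic maps to graphs. Versions of this construction on triangle meshes were developed by Palmer \cite{Palmer} and by Lei et al.\ \cite{Lei}. Headrick and Zwiebach \cite{HZ} approximate extremal metrics by discretized convex programs.

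We know of no earlier algorithm for any of these problems that is proved to run in time polynomial in the size of the input and the number of digits.

\subsection{Main results}

All algorithms below are deterministic, and time is counted in binary operations. Precision $D$ means an absolute error of at most $2^{-D}$. The objects and their encoding are specified in Section~\ref{sec:objects}.

\begin{thm}\label{thm:stahl}
Let $f$ be a non-rational algebraic function, meromorphic at infinity, with Stahl compact $K$ and Green function $G$. In time polynomial in $D$ and the size of the input, we can
\begin{itemize}
\item[\upshape(i)] compute to precision $D$ the capacity of $K$, the coefficients of its quadratic differential, and the value of $G$ at a given point;
\item[\upshape(ii)] draw any pixel of $K$: given $x$, answer yes if $\dist(x,K)\le 2^{-D}$ and no if $\dist(x,K)\ge 2^{1-D}$.
\end{itemize}
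\end{thm}

\begin{coro}\label{coro:cheb}
The same holds for the Chebotarev continuum of any $n\ge2$ distinct algebraic points, where $n$ is part of the input.
\end{coro}

\begin{thm}\label{thm:js}
Let $Y$ be an algebraic curve of any genus with at least one puncture, and let $\F$ be a weighted multicurve on $Y$, given by normal coordinates written in binary. The extremal length of $\F$, and its Jenkins--Strebel differential at a given point, can be computed to precision $D$ in time polynomial in $D$ and the size of the input.
\end{thm}

No genericity is assumed. All three statements follow from one algorithm for harmonic maps into trees (Theorem~\ref{thm:dirichlet}). It uses two known devices. The first is quadrature of the Poisson integral on overlapping discs, as in Volkov's block method for the Laplace equation \cite{Volkov}, which can be seen as a discrete walk on spheres \cite{Muller}. The second is iteration of barycentres in a space of nonpositive curvature \cite{Jost,GLM}. We show that together they are exponentially accurate except near the zeros of the differential, and that an approximate solution locates these zeros well enough to halve its own error.

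\subsection{Structure of the paper}

Section~\ref{sec:objects} recalls the two extremal problems. Section~\ref{sec:maps} introduces the maps into trees and their local estimates, and Section~\ref{sec:strategy} states the result on which everything depends. The two halves of the algorithm occupy Sections~\ref{sec:zeros} and~\ref{sec:integration}. They are put together in Section~\ref{sec:aspects}. Theorem~\ref{thm:stahl} and its corollary are proved in Section~\ref{sec:stahl}, and Theorem~\ref{thm:js} in Section~\ref{sec:js}. Section~\ref{sec:outlook} lists what remains open.

\section{Minimal capacity and extremal length}\label{sec:objects}

We write $\D(c,r)$ for the closed disc with centre $c$ and radius $r$. Complex numbers in the input are algebraic, each given by an integer polynomial and an isolating disc. Polynomials are written densely. Sign tests involving a bounded number of algebraic numbers take polynomial time \cite{BPR}.

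\subsection{Coverings}\label{subsec:coverings}

Let $B\subset\D(0,1)$ be a set of $n\ge1$ points with distinct real parts. Any finite set can be brought to this form by multiplying it by a number $2^{-\ell}(1+ik)^2$ of modulus at most $1$, with $0\le k\le n^2$. By root separation, the real parts differ by at least $2^{-L}$, where $L\ge1$ is polynomial in the size of $B$. We put $\delta(x)=\dist(x,B)$.

Let $\Omega$ be the complement of the cuts $L_b=b+i[0,\infty)$, $b\in B$. An unramified covering $X\to\C\setminus B$ of degree $N$ consists of $N$ copies of $\Omega$, its sheets, glued by permutations $\sigma_b$: crossing $L_b$ from left to right leads from sheet $j$ to sheet $\sigma_b(j)$. A \emph{disc on $X$} is a lift of a disc that avoids $B$.

A squarefree polynomial $F\in\Z[i][x,y]$ defines such a covering, where $B$ is the set of roots of its leading coefficient and its discriminant in $y$. The permutations can be found in polynomial time. Indeed, above a polygonal loop $x(t)$ the equation $F(x(t),y)=0$ defines $N$ disjoint semialgebraic arcs in $\R^3$, and connectivity in fixed dimension is decidable in polynomial time \cite{BPR}.

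\subsection{Stahl compacts}

Let $f$ be a non-rational branch of $F(x,y)=0$ which is meromorphic at infinity. It is specified by isolating its value at a point beyond the branch points. A compact set $K\subset\C$ is \emph{admissible} if its complement is connected and $f$ extends to a single-valued meromorphic function there.

\begin{thm}[{\cite{Stahl85}, \cite[\S3]{AY}}]\label{thm:structure}
There is an admissible compact set $K$ of minimal capacity which is contained in every other one. It is a finite union of analytic arcs and their endpoints. The Green function $G$ of its complement, with pole at infinity, satisfies
\begin{equation}\label{eq:PA}
(2\partial G)^2=\frac{P}{A},\qquad A(x)=\prod_{b\in B}(x-b),
\end{equation}
where $P$ is monic of degree $n-2$.
\end{thm}

This set is the \emph{Stahl compact} of $f$. The coefficients in Theorem~\ref{thm:stahl} are those of $P$, and we extend $G$ by zero on $K$. Komlov \cite{Komlov} has found an error in Stahl's general existence proof. We only need the case of finitely many branch points, which has an independent treatment by Perevoznikova and Rakhmanov, presented in \cite[\S3]{AY}.

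\subsection{Jenkins--Strebel differentials}\label{subsec:js}

Let $X$ be connected, with compactification $\overline X$. We obtain $Y$ from $\overline X$ by removing all points above $\infty$ and a given subset of the points above $B$, and we assume $\chi(Y)<0$. Every hyperbolic punctured curve over $\overline{\mathbb Q}$ has this form, because some function has its poles exactly at the punctures. The simplest example is $Y=\C\setminus B$.

To name curves we fix a marking, that is, a homeomorphism from $Y$ to a surface with a given ideal triangulation. It is encoded as follows. Lift each sheet to the universal cover $\widetilde Y$. Crossing $L_b$ from left to right leads from the lift of sheet $j$ to a translate, by some $g_{b,j}\in\pi_1(Y)$, of the lift of sheet $\sigma_b(j)$. The input lists the $g_{b,j}$ as closed paths in the dual graph of the triangulation.

A \emph{weighted multicurve} is a nonempty sum $\F=\sum h_i\gamma_i$ of disjoint, pairwise non-homotopic, essential, non-peripheral simple closed curves with positive integer weights. Its normal coordinates $w_e$ are its intersection numbers with the edges $e$ of the triangulation.

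\begin{thm}[{\cite{HM}, \cite[\S21]{Strebel}}]\label{thm:heights}
There is a unique integrable holomorphic quadratic differential $q$ on $Y$ whose noncritical vertical trajectories fill one cylinder for each $i$, with core curve $\gamma_i$ and width $h_i$.
\end{thm}

The differential $q$ has at most simple poles at the punctures. The \emph{extremal length} of $\F$ is $\Ext(\F)=\int_Y\abs q$. For one curve of weight $1$ this is the classical extremal length of its homotopy class. We write $q=\ph\,dx^2$, and computing $q$ means evaluating $\ph$ at points of $X$.

\section{Collapsing maps}\label{sec:maps}

\subsection{Definition \& properties}

By a \emph{tree} $(T,d)$ we mean a simplicial tree with edges of length $1$. Vertices may have infinite valence. For a probability vector $p$ and points $y_k\in T$, the \emph{barycentre} $\bary(p;y)$ is the minimizer of $\sum p_kd(\cdot,y_k)^2$. It lies in the convex hull of the $y_k$, and on a segment it is the usual mean. The barycentre is $1$-Lipschitz for the $L^1$ Wasserstein distance \cite[\S6]{Sturm}. In particular
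\begin{equation}\label{eq:contraction}
d\big(\bary(p;y),\bary(p;y')\big)\le\sum_kp_k\,d(y_k,y_k'),
\end{equation}
and replacing $p$ by $p'$ moves it by at most $\|p-p'\|_1\max d(y_k,y_l)$.

Fix a covering $X$ and automorphisms $g_{b,j}$ of $T$. A family $u=(u_1,\dots,u_N)$ of continuous maps $\Omega\to T$ is \emph{equivariant} if $u_j$ on the left of $L_b\setminus\{b\}$ and $g_{b,j}u_{\sigma_b(j)}$ on the right fit together continuously. It then has a continuous branch on every disc on $X$, well defined up to an automorphism of $T$.

\begin{defn}\label{def:collapsing}
Let $\ph$ be a holomorphic function on $X$. An equivariant family $u$ is a \emph{collapsing map} with differential $\ph$ if every point of $X$ where $\ph\neq0$ has a neighbourhood on which
\begin{equation}\label{eq:local}
d\big(u(x),u(y)\big)=\abs{\Re\int_x^y\sqrt\ph}.
\end{equation}
It has \emph{size} $\Lambda\in\Z_{>0}$ if $n$, $N$ and the number of zeros of $\ph$ are at most $\Lambda$, and
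\begin{equation}\label{eq:size}
\delta\abs\ph^{1/2}\le2^\Lambda\min(1,\delta)^{1/\Lambda}\quad\text{on }X.
\end{equation}
\end{defn}

These are the harmonic maps that collapse the vertical leaves of $\ph\,dx^2$ without folding, see \cite{Wolf,GW}. We use nothing beyond the definition. If $u$ has size $\Lambda$, then $x\mapsto u(2^\ell x)$ has size $\Lambda+\ell$.

The length of $u$ along a path is at most $\int\abs\ph^{1/2}\abs{dx}$. By \eqref{eq:size} we have $\abs\ph^{1/2}\le2^\Lambda\sum_b\abs{x-b}^{1/\Lambda-1}$. So the length of $u$ along a segment of length $s$ is at most
\begin{equation}\label{eq:holder}
2^\Lambda\cdot2\Lambda^2s^{1/\Lambda}\le2^{3\Lambda}s^{1/\Lambda}.
\end{equation}
The same bound on $\ph$ shows that $u_j$ has a limit at each $b\in B$, and then $u_j(b)=g_{b,j}u_{\sigma_b(j)}(b)$. Taking limits from the right on the cuts, we regard $u_j$ as defined on all of $\C$.

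A \emph{table} is any family $U=(U_1,\dots,U_N)$ of maps from a subset of $\C$ to $T$. It is an \emph{$\eps$-approximation} if $d(U_j(x),u_j(x))\le\eps$ wherever it is defined. A segment $[x,y]$ \emph{crosses} $L_b$ if it meets $L_b$ and exactly one endpoint has real part less than $\Re b$. Starting on sheet $j$ and following the crossings in order, we reach a sheet $j'$ and collect a product $g$ of at most $n$ gluing automorphisms or their inverses. We put
\[
U_j(x\to y)=g\,U_{j'}(y).
\]
For $U=u$ this is continuation along the segment, so \eqref{eq:holder} bounds $d(u_j(x),u_j(x\to y))$, even if the segment meets $B$. On a disc on $X$ with centre $c$ on sheet $j$, we abbreviate $U_j(c\to x)$ to $U(x)$.

\subsection{Local estimates}

\begin{lemma}\label{lem:gradient}
For every disc $\D(c,r)$ on $X$ and every $y\in T$,
\[
r\abs{\ph(c)}^{1/2}\le2\max_{\D(c,r)}d(u,y).
\]
\end{lemma}
\begin{proof}
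Away from the zeros, $u$ is locally the composition of $h=\Re\int\sqrt\ph$ with an isometric embedding of an interval. So $d(u,y)=\abs{h-h_0}+a$ for constants $h_0$ and $a\ge0$. The square of this is $h^2$ plus a convex function of $h$, whence $\Delta\, d(u,y)^2\ge2\abs\ph$ as distributions. The inequality extends across the finitely many zeros, since $u$ is continuous. Now $\abs\ph$ is subharmonic, so the mean of $d(u,y)^2$ on the boundary circle is at least
\[
\int_0^r\frac{2\abs{\ph(c)}\pi t^2}{2\pi t}\,dt=\frac{r^2\abs{\ph(c)}}2.\qedhere
\]
\end{proof}

We call $\ph$ \emph{flat} on a disc if a branch of its square root satisfies $|\sqrt\ph-\lambda|\le\abs\lambda/10$ there, for some constant $\lambda\neq0$.

\begin{lemma}\label{lem:flat}
If $\ph$ is flat on $\D(c,r)$, then \eqref{eq:local} holds for all $x,y\in\D(c,r/2)$.
\end{lemma}
\begin{proof}
The map $w(x)=\int_c^x\sqrt\ph$ satisfies $\abs{w(x)-w(y)-\lambda(x-y)}\le\abs\lambda\abs{x-y}/10$. Hence it is injective, and by Rouch\'e's theorem its image contains the disc $\abs w<0.9\abs\lambda r$. That disc contains $w(\D(c,r/2))$. On it, $u$ is constant along vertical chords and locally isometric along the real diameter. A local geodesic in a tree is a geodesic.
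\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $J\ge2\Lambda+2$ and $W=2^{11}J$. If $\ph$ has no zero in a disc $\D(c,Wr)$ on $X$, then either $r\abs\ph^{1/2}\le2^{-J}$ on $\D(c,r)$, or $\ph$ is flat on $\D(c,r)$.
\end{lemma}
\begin{proof}
Put $\rho=Wr$. By \eqref{eq:size}, the harmonic function $h=J-\log(\rho^2\abs\ph)$ is positive on $\D(c,\rho/2)$. Harnack's inequality gives $h(c)/3\le h\le3h(c)$ on $\D(c,\rho/4)$. If $h(c)\ge9J$, we are in the first case. Otherwise, on $\D(c,\rho/4)$,
\[
\abs{\ph'/\ph}=\abs{\nabla h}\le\frac{2h}{\rho/4}\le\frac{216J}{\rho}.
\]
Then $\log\sqrt\ph$ stays within $108/2^{11}<0.06$ of its central value on $\D(c,r)$.
\end{proof}

\section{Strategy for the Dirichlet problem}\label{sec:strategy}

\subsection{Effective trees}

We need to compute with the points of $T$ that lie at dyadic distance from the vertices. Suppose that each of them has a \emph{name}. This consists of a word, the \emph{address}, and a \emph{coordinate}, the distance to a vertex determined by the address.

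\begin{defn}\label{def:effective}
The tree is \emph{effective} if the following operations on names take time polynomial in $\Lambda$ and the size of their arguments:
\begin{enumerate}
\item computing the distance between two points;
\item finding the point at a given dyadic distance along a segment $[y,y']$, with an address no longer than the longer of the two given ones;
\item applying $g_{b,j}^{\pm1}$, which lengthens the address by at most $\Lambda$.
\end{enumerate}
The coordinate of a result must not exceed the maximum of $2^\Lambda$ and the coordinates of the arguments.
\end{defn}

\begin{thm}\label{thm:dirichlet}
Let $u$ be a collapsing map of size $\Lambda$ into an effective tree, and let $\eps_0=2^{-D}$ with $D\ge1$. Suppose that we are given the covering, the automorphisms, $\Lambda$, and a procedure that evaluates an $\eps_0$-approximation $V$ on $1\le\abs x\le2$. Then we can evaluate a $2\eps_0$-approximation on $\D(0,2)$. The number and size of the calls to $V$ are polynomial in $\Lambda$, $D$ and the size of the input. The remaining time is polynomial in these quantities and the size of the answers.
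\end{thm}

The differential $\ph$ is not part of the input.

\subsection{Parameters and nets}

Until the end of Section~\ref{sec:aspects}, $C$ denotes absolute constants, and
\[
J=C_0(\Lambda+D),\qquad W=2^{11}J,\qquad r_0=2^{-J^2}.
\]
Here $C_0$ is a sufficiently large absolute integer, on which the constants $C$ do not depend. By \eqref{eq:holder}, $u$ has length at most $2^{-J}$ along segments of length $5r_0$.

\begin{defn}\label{def:net}
A finite set $Z\subset\D(0,2)$ of dyadic points is an \emph{$\eta$-net} if
\begin{itemize}
\item every $b\in B$ is within $r_0$ of $Z$, and
\item for every zero $\zeta$ of $\ph$ above $\D(0,3/2)$, the distance $\rho$ from its projection to $Z$ is either at most $r_0$, or such that $\D(\zeta,\rho)$ is a disc on $X$ on which $\rho\abs\ph^{1/2}\le\eta$.
\end{itemize}
\end{defn}

So a net approximates the zeros in the metric $\abs\ph^{1/2}\abs{dx}$. A cluster of zeros can only be located roughly in the Euclidean metric, but $\ph$ is correspondingly small there. This is why collisions cause no difficulty.

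The algorithm alternates two steps. From an $\eps$-approximation we build an $(\eps/Q)$-net, at a cost polynomial in $Q$. From an $\eta$-net we build an approximation with error about $\eps_0+CJ^5\eta$. The factor $CJ^5$ does not depend on the number of points of the net. Hence a polynomially large $Q$ halves the error.

\section{Locating the zeros}\label{sec:zeros}

\begin{thm}\label{thm:net}
Let $U$ be an $\eps$-approximation on $\D(0,2)$ with $\eps\ge\eps_0$, and let $Q\ge1$ be a power of two. We can construct an $(\eps/Q)$-net with at most $CJ^5Q^2$ points. The number of evaluations of $U$ and of other operations is polynomial in $J$ and $Q$.
\end{thm}

The construction rests on a test for zeros. Let $S$ be a closed dyadic square with centre $c$ and side $s\le1/16$ which meets $\D(0,3/2)$. Assume that $\D(c,4s)$ avoids $B$, and fix a lift of this disc. Compute
\[
a=\max\Big\{d\big(U(x),U(c)\big)\;:\;x\in\D(c,4s)\cap\big(c+\tfrac{s}{8J}\Z[i]\big)\Big\}.
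\]
Divide $S$ into $k^2$ equal subsquares, where $k=2^{16}$. We call the lift
\begin{itemize}
\item \emph{small} if $a\le2^{22}\eps$;
\item \emph{clear} if it is not small and every subsquare has a side $[x,y]$ with $d(U(x),U(y))>a/(12k)$.
\end{itemize}

\begin{lemma}\label{lem:sampling}
We have $s\abs\ph^{1/2}\le4a+10\eps$ on $\D(c,2s)$.
\end{lemma}
\begin{proof}
Let $\omega(t)$ be the maximum of $d(u,u(c))$ on $\D(c,ts)$, and let $3\le t\le4-1/J$. Lemma~\ref{lem:gradient} gives $\abs\ph^{1/2}\le4J\omega(t+1/J)/s$ on $\D(c,(t+\frac1{2J})s)$. Every point of $\D(c,ts)$ is within $s/(8J)$ of a sample point, so
\[
\omega(t)\le a+2\eps+\tfrac12\omega(t+1/J).
\]
We use this $J$ times. As $2^{-J}\omega(4)\le2^{3\Lambda-J}\le\eps$, we get $\omega(3)\le2a+5\eps$. Now apply Lemma~\ref{lem:gradient} to discs of radius $s$.
\end{proof}

\begin{lemma}\label{lem:test}
On a clear lift, $\ph$ has no zero above $S$. If the lift extends to a disc $\D(c,8Ws)$ on $X$ without zeros, then it is small or clear.
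\end{lemma}
\begin{proof}
We may assume that the lift is not small. Then distances measured with $U$ and with $u$ differ by at most $2\eps<a/(32k)$.

Suppose that $\ph(\zeta)=0$ with $\zeta$ above $S$. Lemma~\ref{lem:sampling} and the Schwarz lemma on $\D(\zeta,s)$ give
\[
\abs{\ph(x)}^{1/2}\le\frac{5a}{s}\Big(\frac{\abs{x-\zeta}}s\Big)^{1/2}.
\]
Along each side of a subsquare containing $\zeta$, the length of $u$ is therefore at most $5\sqrt{2/k}\,a/k<0.03\,a/k$. Since $0.03+1/32<1/12$, the lift is not clear.

For the second claim, apply Lemma~\ref{lem:dichotomy} with $r=8s$. Its first case would give $a\le2^{-J}+2\eps$, which is excluded. So $\ph$ is flat, and \eqref{eq:local} holds on $\D(c,4s)$. From $a-2\eps\le4.4\abs\lambda s$ we get $\abs\lambda s\ge a/5$. One of the directions $v=1,i$ has $\abs{\Re\lambda v}\ge\abs\lambda/\sqrt2$. The ends of any side in that direction are mapped by $u$ to points at distance at least $0.6\abs\lambda s/k\ge0.12\,a/k$. Since $0.12-1/32>1/12$, the lift is clear.
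\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Start with the dyadic squares of side $1/16$ that meet $\D(0,3/2)$. Treat each square by the first rule that applies.
\begin{enumerate}
\item If $s=r_0$, put its centre in $Z$.
\item If $\D(c,4s)$ meets $B$, or some lift is neither small nor clear, split the square into four and treat these in turn.
\item Otherwise put in $Z$ the centres of its dyadic subsquares of side $s/(2^{25}Q)$.
\end{enumerate}
A point of $B$ ends in a square of rule 1. A zero $\zeta$ above $\D(0,3/2)$ does too, or else it lies on a lift of a square of rule 3. That lift is small by Lemma~\ref{lem:test}. Thus $s\abs\ph^{1/2}\le2^{25}\eps$ on $\D(c,2s)$, while $\rho\le s/(2^{25}Q)$. So $Z$ is an $(\eps/Q)$-net.

By Lemma~\ref{lem:test}, a square is split only if its centre is within $8Ws$ of a point of $B$ or of the projection of a zero. There are at most $C\Lambda W^2$ such squares of each size, and at most $J^2$ sizes. Hence at most $CJ^5$ squares are treated.
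\end{proof}

\section{Numerical integration}\label{sec:integration}

Throughout this section $Z$ is an $\eta$-net.

\subsection{The mesh}

We define a mesh size by
\[
\kappa(x)=\max\Big(r_0,\frac{\dist(x,Z)}{2^7W}\Big).
\]
Let $\Sigma$ be the union of the dyadic squares of side $1/16$ that meet $\D(0,1)$. It lies in $\D(0,1.1)$. We split these squares repeatedly as long as $s>\kappa(c)$, and call the resulting set of squares the \emph{mesh}. Every initial square is split, so each square of the mesh has a parent. Since $\kappa$ is $(2^7W)^{-1}$-Lipschitz, we obtain
\begin{equation}\label{eq:graded}
r_0\le s\le\kappa(c)\le3s.
\end{equation}
A square that is split has its centre within $2^7Ws$ of $Z$. So the number $m$ of squares in the mesh satisfies
\begin{equation}\label{eq:count}
m\le CJ^4\abs Z.
\end{equation}
We call a square of the mesh \emph{minimal} if $\kappa(c)=r_0$.

\begin{lemma}\label{lem:mesh}
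If a square of the mesh is not minimal, then $\D(c,16Ws)$ avoids $B$, and on each lift one of the following holds:
\begin{itemize}
\item[\upshape(a)] $s\abs\ph^{1/2}\le2^{-J}$ on $\D(c,4s)$;
\item[\upshape(b)] $\ph$ is flat on $\D(c,16s)$;
\item[\upshape(c)] $s\abs\ph^{1/2}\le\eta$ on $\D(c,4s)$.
\end{itemize}
For all but $CJ^3$ of these squares, every lift satisfies {\upshape(a)} or {\upshape(b)}.
\end{lemma}
\begin{proof}
Put $t=\dist(c,Z)=2^7W\kappa(c)$, so that $16Ws\le t/8$. Points of $\D(c,16Ws)$ are at distance between $7t/8$ and $9t/8$ from $Z$. This exceeds $r_0$, so none of them is in $B$. On a lift without zeros, Lemma~\ref{lem:dichotomy} gives (a) or (b).

Suppose that the lift contains a zero $\zeta$. We have $t\le2.2$ because $B\neq\emptyset$, so $\zeta$ lies above $\D(0,3/2)$. Its distance $\rho$ to $Z$ is in $[7t/8,9t/8]$. Thus $\D(c,4s)\subset\D(\zeta,\rho)$ and $s\le\rho$, and Definition~\ref{def:net} gives (c). By \eqref{eq:graded} we also have $s\ge\rho/(2^9W)$. Comparing areas, a given zero occurs for at most $CW^2$ squares. There are at most $\Lambda$ zeros.
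\end{proof}

\subsection{The barycentric scheme}

Let $M$ be the least power of two with $M\ge\max(4J,4C_1m)$, where $C_1$ is the absolute constant of Lemma~\ref{lem:barrier}. The \emph{nodes} of a square $S$ of the mesh are
\[
x_{S,k}=c+4s\,e^{2\pi ik/M},\qquad0\le k<M.
\]
To each $x$ with $\abs x<1$ we assign, by a fixed rule, a square $S=S(x)$ containing it. With $w=(x-c)/(4s)$, the \emph{weights} of $x$ are the values of a truncated Poisson kernel,
\[
p_k(x)=\frac1M\Big(1+2\Re\sum_{\nu=1}^{M/2-1}w^\nu e^{-2\pi ik\nu/M}\Big).
\]
They are at least $1/(3M)$ because $\abs w\le1/4$, and they satisfy
\begin{equation}\label{eq:exact}
\sum_kp_k(x)\,e^{2\pi ik\nu/M}=w^\nu,\qquad0\le\nu<M/2.
\end{equation}
In particular they sum to $1$.

We start from the table $U^0_j(x)=V_j(x\to1)$. By \eqref{eq:holder} it is a $2^{3\Lambda+2}$-approximation on $\D(0,2)$. For $1\le\abs x\le2$ we set $U_j^{t+1}(x)=V_j(x)$. For $\abs x<1$ we take for $U^{t+1}_j(x)$ a point within $2^{-J}$ of
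\begin{equation}\label{eq:scheme}
\bary\Big(p(x);\big(U^t_j(x\to x_{S(x),k})\big)_k\Big).
\end{equation}

\begin{thm}\label{thm:scheme}
After $t=4J^3m$ steps, $U^t$ approximates $u$ on $\D(0,2)$ with error at most
\[
\eps_0+CJ^5\eta+CJ^6\abs Z\,2^{3\Lambda-J}.
\]
\end{thm}

The proof has two parts. We first measure how far $u$ is from being a fixed point of \eqref{eq:scheme}. Then we bound the accumulation of these errors by means of barriers.

\begin{lemma}[discretization error]\label{lem:defect}
Let $\tau_S$ be $2^{-J}$ plus the supremum, over all $j$ and all $x$ assigned to $S$, of the distance from $u_j(x)$ to the barycentre \eqref{eq:scheme} formed with $u$. An empty supremum counts as zero. Then
\[
\tau:=\sum_S\tau_S\le CJ^3\eta+6m2^{-J}.
\]
\end{lemma}
\begin{proof}
The segments from $x$ to the nodes have length at most $5s$, and balls in $T$ are convex. So the distance is at most $2^{-J}$ for a minimal square, $5\cdot2^{-J}$ in case (a) of Lemma~\ref{lem:mesh}, and $5\eta$ in case (c).

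In case (b), Lemma~\ref{lem:flat} shows that $u$ maps $\D(c,8s)$ into a segment of $T$. There it is given by a real harmonic function $h$ with $h(c)=0$ and $\abs h\le2^{3\Lambda}$, and the barycentre is $\sum p_k(x)h(x_{S,k})$. Write $h=\Re\sum a_\nu w^\nu$, so that $\abs{a_\nu}\le2^{3\Lambda+1-\nu}$. By \eqref{eq:exact} only the terms with $\nu\ge M/2$ contribute to the error. It is at most $2^{3\Lambda+3-M/2}\le2^{-J}$.
\end{proof}

For a real function $\psi$ and $\abs x<1$, put $\Pi\psi(x)=\sum_kp_k(x)\psi(x_{S(x),k})$. To each square $S$ of the mesh we attach
\[
\psi_S(x)=\log\frac{30}{\abs{x-c}^2+s^2}.
\]
This function is superharmonic, and $1\le\psi_S\le2J^2$ on $\D(0,2)$.

\begin{lemma}[barriers]\label{lem:barrier}
There is an absolute constant $C_1$ such that $\psi_S(x)-\Pi\psi_S(x)\ge-C_1/M$ for all $\abs x<1$. If $S(x)=S$, then $\psi_S(x)-\Pi\psi_S(x)\ge1$.
\end{lemma}
\begin{proof}
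If $S(x)=S$, the difference equals $\log\big(17s^2/(\abs{x-c}^2+s^2)\big)\ge1$.

In general, let $S(x)$ have centre $c'$ and side $s'$, and let $y=c'+4s'e^{i\theta}$. By \eqref{eq:graded} and the Lipschitz bound on $\kappa$,
\[
s'\le2\kappa(y)\le6s+2\abs{y-c}.
\]
Also $\abs{\nabla\psi_S(y)}\le2(\abs{y-c}^2+s^2)^{-1/2}$. Hence $\psi_S(y)$ is $64$-Lipschitz in $\theta$, and after subtracting a constant it is bounded by $C$. For $\abs w\le1/4$ the Poisson kernel is bounded by $C$ and $C$-Lipschitz in $\theta$, and at the nodes it differs from $Mp_k(x)$ by at most $C2^{-M}$. So $\Pi\psi_S(x)$ is within $C_1/M$ of the Poisson integral of $\psi_S$ over this circle. By superharmonicity that integral is at most $\psi_S(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Let $e_t(x)=\max_jd(U^t_j(x),u_j(x))$. Continuation along a segment applies the same automorphism to $U^t$ and to $u$. So \eqref{eq:contraction} gives
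\[
e_{t+1}(x)\le\Pi e_t(x)+\tau_{S(x)}\quad\text{for }\abs x<1,\qquad e_{t+1}(x)\le\eps_0\quad\text{for }1\le\abs x\le2.
\]
Put $\Psi=\sum_S\psi_S$ and $\Phi=\sum_S(\tau_S+\tau/m)\psi_S$. Then $1\le\Psi\le2J^2m$ and $0\le\Phi\le4J^2\tau$. As $C_1/M\le1/(4m)$, Lemma~\ref{lem:barrier} yields
\[
\Psi-\Pi\Psi\ge\frac12,\qquad\Phi(x)-\Pi\Phi(x)\ge\tau_{S(x)}+\frac\tau m-\frac{2\tau}{4m}\ge\tau_{S(x)}.
\]
The first inequality implies $\Pi\Psi\le\big(1-\frac1{4J^2m}\big)\Psi$. By induction on $t$,
\[
e_t\le\eps_0+\Phi+2^{3\Lambda+2}\Big(1-\frac1{4J^2m}\Big)^t\Psi.
\]
For $t=4J^3m$ the power is at most $e^{-J}$. We conclude by Lemma~\ref{lem:defect} and \eqref{eq:count}.
\end{proof}

\section{Computational aspects}\label{sec:aspects}

\subsection{Complexity analysis}

\begin{lemma}\label{lem:cost}
The table of Theorem~\ref{thm:scheme} can be evaluated in time polynomial in $J$, the size of $Z$, the size of the input and the size of the values of $V$.
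\end{lemma}
\begin{proof}
We store $U^t$ only at the $mM$ nodes, on all $N$ sheets, and carry out the last step at the point $x$ that is asked for. The nodes are algebraic numbers of polynomial size. So we can locate them in the mesh, compare them with the unit circle and list the crossings exactly.

To evaluate a barycentre of points $y_0,\dots,y_{M-1}$, first replace $p(x)$ by a rational probability vector so close that the barycentre moves by at most $2^{-J-1}$. The convex hull is the union of the segments $[y_0,y_l]$. Along one of them, parametrized by arc length $z$, the distance to $y_k$ is $\abs{z-z_k}+c_k$, where $z_k$ and $c_k$ are determined by the mutual distances of $y_0,y_l,y_k$. We minimize these $M$ piecewise quadratic functions exactly and round the best $z$ down to a multiple of $2^{-J-1}$.

In each step the addresses grow by at most $\Lambda^2$ letters. Coordinates stay bounded by Definition~\ref{def:effective}. Their denominators do not exceed the largest of $2^{J+1}$ and those coming from $V$. So all names have polynomial size.
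\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
Let $Q$ be the least power of two with $Q\ge8CJ^5$, where $C$ is the constant of Theorem~\ref{thm:scheme}. Suppose that we have an $\eps$-approximation with $\eps\ge4\eps_0$. Theorem~\ref{thm:net} gives an $(\eps/Q)$-net with at most $CJ^{15}$ points. Theorem~\ref{thm:scheme} then gives an approximation with error at most
\[
\eps_0+\frac\eps8+CJ^{21}2^{3\Lambda-J}.
\]
For $C_0$ large the last term is at most $\eps_0/2$, and the sum is at most $\eps/2$.

Starting from $U^0$, we reach the error $2\eps_0$ after $3\Lambda+D+1$ rounds. Only the net is passed from one round to the next, so by Lemma~\ref{lem:cost} all rounds obey the same polynomial bound.
\end{proof}

\subsection{Recovering the differential}

\begin{prop}\label{prop:recover}
Suppose that a collapsing map of size $\Lambda$ into an effective tree can be evaluated on $\D(0,2)$ to any precision in polynomial time. Then the same is true of
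\begin{itemize}
\item[\upshape(i)] its differential $\ph$, at points of $X$ above $\D(0,3/2)$;
\item[\upshape(ii)] the integral of $\abs\ph$ over the part of $X$ above $\Sigma$.
\end{itemize}
\end{prop}
\begin{proof}
(i) By \eqref{eq:size} and Cauchy's estimate, $\abs{\ph'}\le\Theta:=C4^\Lambda\delta(x)^{-3}$ on $\D(x,\delta(x)/4)$. For $0<t\le\delta(x)/16$ and $v\in\{1,i,1\pm i\}$ we claim that
\[
a_v:=\frac{d\big(u(x),u(x+tv)\big)^2}{t^2}=\frac{\abs{\ph(x)v^2}+\Re(\ph(x)v^2)}2+O(\Theta t).
\]
If $\abs{\ph(x)}<40\Theta t$, both sides are $O(\Theta t)$. Otherwise put $\lambda=\sqrt{\ph(x)}$. On $\D(x,4t)$ we have $|\sqrt\ph-\lambda|\le4\Theta t/\abs\lambda\le\abs\lambda/10$, and the claim follows from Lemma~\ref{lem:flat}. Consequently
\[
\ph(x)=a_1-a_i+\frac i2\,(a_{1-i}-a_{1+i})+O(\Theta t).
\]
As $\log(1/\delta(x))$ is polynomially bounded, a step $t$ and values of $u$ with polynomially many digits suffice.

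(ii) Use the parameters of Section~\ref{sec:strategy} for a precision $D'$ to be chosen, and put $\eta=2^{-D'}$. Theorem~\ref{thm:net} with $Q=1$ gives an $\eta$-net, whose mesh has $m\le CJ^9$ squares. By \eqref{eq:size}, the integral above a minimal square is at most $\pi\Lambda^34^\Lambda r_0^{2/\Lambda}\le\eta^2$. We omit these squares.

On each lift of any other square, compute $s^2\abs{\ph(c)}$ within $\eta^2$. If the result is at most $3\eta^2$, then the integral over the lift is at most $6\eta^2$ in each case of Lemma~\ref{lem:mesh}, and we omit it. Otherwise we are in case (b). The values of $\ph$ then determine a branch of $\sqrt\ph$ on $\D(c,16s)$ up to a global sign, and $s|\sqrt\ph|\le2^\Lambda$ there. The polynomial interpolating this branch at $k$ equally spaced points of $\abs{x-c}=4s$ approximates it on the square within $C2^\Lambda4^{-k}/s$. We integrate the squared modulus of this polynomial, with $k$ a suitable multiple of $J$.

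The omitted parts total at most $CJ^{10}4^{-D'}$. This is less than $2^{-D-1}$ when $D'$ is a large constant multiple of $\Lambda+D$.
\end{proof}

\section{Computing the Stahl compact}\label{sec:stahl}

\subsection{A map into a star}

Let $f_1,\dots,f_N$ be the branches of $F(x,y)=0$ on $\Omega$. Let $T$ be the union of $N$ half-lines, the \emph{legs}, with a common origin $o$. We name a point by its leg and its distance to $o$. This tree is effective for automorphisms that permute the legs.

In this section the monodromy acts on the target. We take the trivial covering $X=\C\setminus B$, and $g_b$ permutes the legs by $\sigma_b^{-1}$. For $x\in\Omega$ we define
\[
u(x)=\text{the point at distance $G(x)$ from $o$ on leg $j$, where $f=f_j$ near $x$,}
\]
with $u=o$ on $K$.

\begin{lemma}\label{lem:star}
Every component of $K$ contains at least two points of $B$. We have $K\subset\D(0,5)$ and $2^{-L-2}\le\capa K\le1$. The map $u$ is a collapsing map with differential $P/A$, of size polynomial in $n$ and $L$.
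\end{lemma}
\begin{proof}
A component $K'$ does not separate the plane. So it has a Jordan neighbourhood $O$ such that the annulus $O\setminus K'$ avoids $K\cup B$. If $K'$ contained at most one point of $B$, then $f$ would extend meromorphically from this annulus to $O$, contrary to minimality. The disc $\D(0,1)$ is admissible, and the diameter of a continuum is at most four times its capacity \cite{Ransford}. This gives the bounds on $K$ and $\capa K$. As no component is a point, $G$ is continuous, and $u$ is equivariant.

Put $\ph=P/A$. Outside $K$, formula \eqref{eq:local} follows from \eqref{eq:PA}. Let $x\in K\setminus B$ with $\ph(x)\neq0$, and put $h=\Re\int_x\sqrt\ph$. On each of the finitely many sectors into which $K$ divides a small neighbourhood of $x$, we have $G=\pm h$. So $G=\abs h$ near $x$, and $K$ is locally the arc $h=0$. The branches of $f$ on its two sides differ, since otherwise a piece of the arc could be removed from $K$. Hence $u$ passes from one leg to another, and \eqref{eq:local} holds.

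Since $G+\log\capa K$ is the logarithmic potential of a probability measure on $\D(0,5)$,
\begin{equation}\label{eq:green}
\big|G(x)-\log\abs x+\log\capa K\big|\le\frac{10}{\abs x},\qquad\abs{\ph(x)}^{1/2}\le\frac2{\abs x}\qquad\text{for }\abs x\ge10.
\end{equation}
By the maximum principle $\abs P\le11^n$ on $\D(0,10)$. Together with $\abs A\ge2^{-(L+1)n}\delta$, this gives \eqref{eq:size}. Finally, $\ph$ has at most $n-2$ zeros.
\end{proof}

\subsection{Capacity and Green function}

The boundary values of $u$ involve the unknown capacity. We find it by an outer iteration.

\begin{proof}[Proof of Theorem~\ref{thm:stahl}\,(i)]
Let $R=2^\ell$ with $\ell\ge30$, and put $\mu=1/\log(R/\capa K)\in(0,1)$. Dilating the star, define $v(x)=\mu\,u(Rx)$. This is a collapsing map whose size is polynomial in $n$, $L$ and $\ell$. By \eqref{eq:green},
\[
\big|d(o,v(x))-1-\mu\log\abs x\big|\le\xi:=2^{20-\ell}\qquad\text{for }\abs x\ge2^{-16}.
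\]
For such $x$ the leg of $v(x)$ is known, by continuing $f$ outside $\D(0,5)$ with the permutations $\sigma_b$.

Suppose that we know $\mu'\in[0,1]$ with $\abs{\mu-\mu'}\le\eps$, where $\eps\ge8\xi$ is a power of two. Initially $\mu'=\eps=1/2$. The points at distance $1+\mu'\log\abs x$ on the correct legs, suitably rounded, form an $\eps$-approximation of $v$ on $1\le\abs x\le2$. Theorem~\ref{thm:dirichlet} gives a $2\eps$-approximation $U$. Then
\[
\frac{1-d\big(o,U(2^{-16})\big)}{16\log2}
\]
is within $(2\eps+\xi)/11<\eps/4$ of $\mu$. After rounding it to a point of $[0,1]$ we can continue with $\eps/2$.

After fewer than $\ell$ rounds we know $\mu$, and $v$ on $\D(0,2)$, within $16\xi$. Since $1/\mu\le\ell+L+2$, this determines $\capa K=Re^{-1/\mu}$, and $u$ on $\D(0,2R)$, to precision $D$ for a polynomially large $\ell$. We obtain $G=d(o,u)$. Proposition~\ref{prop:recover}\,(i), after rescaling, gives $P=A\ph$ at $x=2,\dots,n$. The coefficients of $P$ follow by interpolation.
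\end{proof}

\subsection{Drawing the set}

\begin{proof}[Proof of Theorem~\ref{thm:stahl}\,(ii)]
Given a rational $r\in(0,1]$, we must distinguish $\dist(x,K)\le r$ from $\dist(x,K)\ge2r$. We may assume $\abs x\le6$. We test whether $G$ obeys Harnack's inequality near $x$.

Put $\beta=(r/48)^n$, and choose a polynomially bounded $k$ with $2^{-k}G\le\beta$ on $\D(0,8)$. Divide the annulus $5r/4\le\abs{y-x}\le3r/2$ into $k+2n$ closed annuli of equal width $w$. At least $k$ of them avoid $B$. We take the following sample points in $\D(x,3r/2)$: points at arc distance at most $w/8$ from one another on the middle circles of those annuli, the points of $B$, and a square grid of spacing $\alpha r$, where $\alpha$ is a small absolute constant. Let $a$ and $a'$ be the largest and the smallest value of $G$ on the sample.

Suppose that $\dist(x,K)\ge2r$. Harnack's inequality gives $a\le49a'$. For a sample point $y$ it also gives $\abs\ph^{1/2}=\abs{\nabla G}\le24G(y)/r$ on $\D(y,r/4)$. On this disc $\abs A\le12^n$, and the monic polynomial $P$ has modulus at least $(r/4)^{n-2}$ somewhere. So $G(y)\ge\frac16(r/48)^{n/2}\ge\beta$. Altogether $a'\ge(a+\beta)/50$.

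Suppose that $y_0\in K\cap\D(x,r)$. If the component of $y_0$ has diameter at most $r/2$, it contains a sample point from $B$, and $a'=0$. Otherwise consider one of the annuli that avoid $B$. Let $G_-$ and $G_+$ be the maxima of the subharmonic function $G$ on its inner and outer circle. Lemma~\ref{lem:gradient} gives $\abs\ph^{1/2}\le4G_+/w$ on the middle circle, so $G_-\le a+G_+/2$. Using this for $k$ annuli, we get $G\le2a+\beta$ on $\D(x,5r/4)$. Now $K$ joins $y_0$ to the boundary of $\D(y_0,r/4)$. Beurling's projection theorem \cite{Ransford}, applied at the grid point nearest to $y_0$, gives
\[
a'\le C\sqrt\alpha\,(2a+\beta)\le\frac{a+\beta}{100}.
\]
Evaluating $G$ within $\beta/1000$ on the sample therefore separates the two cases.
\end{proof}

\subsection{Chebotarev continua}

\begin{proof}[Proof of Corollary~\ref{coro:cheb}]
Let $B$ be the given set, and let $f$ be the branch of the superelliptic curve
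\[
y^n=\prod_{b\in B}(x-b)
\]
with $f\sim x$ at infinity. Every branch is ramified at every $b$, so $B\subset K$. Along a Jordan curve enclosing $k$ points of $B$, the function $f$ is multiplied by $e^{2\pi ik/n}$. Hence $B$ lies in one component of $K$, and by Lemma~\ref{lem:star} there is no other component. Conversely, a continuum containing $B$ becomes admissible when its holes are filled, and this does not change its capacity. So $K$ is the Chebotarev continuum.

The algorithm uses only $B$ and the permutations, which here are all the same $n$-cycle. The field generated by the points is never constructed.
\end{proof}

\section{Computing Jenkins--Strebel differentials}\label{sec:js}

We use the notation of \S\ref{subsec:js} and put $E=\Ext(\F)$.

\subsection{The dual tree}

Draw $h_i$ parallel copies of $\gamma_i$ in normal position, and call their lifts to $\widetilde Y$ \emph{strands}. The dual tree $T$ has an edge for each strand and a vertex for each complementary region. The group $\pi_1(Y)$ acts on it.

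Each lift of the $i$-th cylinder of $q$ is a strip of width $h_i$. We collapse it along its vertical leaves onto the corresponding $h_i$ edges of $T$, and extend by continuity to the critical leaves, as in \cite{Wolf}. The resulting equivariant map $u$ satisfies \eqref{eq:local} inside the strips. It does so at regular points of critical leaves too, because the two sides belong to different strips. Otherwise a short horizontal arc and a vertical arc would bound a geodesic bigon in $\widetilde Y$, which is impossible \cite[\S14]{Strebel}. So $u$ is a collapsing map with differential $\ph$.

\begin{lemma}\label{lem:dualtree}
The tree $T$ is effective, for some $\Lambda$ polynomial in the size of the input.
\end{lemma}
\begin{proof}
The strands that meet a lifted triangle form a tripod in $T$. Its legs correspond to the corners, and have the lengths $(w_1+w_2-w_3)/2$, and so on, where $w_1,w_2,w_3$ are the coordinates of the sides. As address of a point we take a path in the dual graph from a base triangle, together with a leg of the last tripod. The coordinate is the distance to the centre of that tripod. An element $g_{b,j}^{\pm1}$ acts by prefixing its path.

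The lifted triangles are glued in the pattern of a tree, and a strand crosses each side at most once. So when a triangle is added to a finite connected union of triangles, its tripod shares with the previous ones exactly the segment of the common side. The third leg is a new branch, attached at a known point of that segment. Given two addresses, we can thus build the union of all tripods along them as a finite metric tree, with a linear number of branches whose lengths are written in binary. Distances and points of segments are computed in this finite tree. Each of its points has an address whose path is a prefix of one of the two given paths.
\end{proof}

\subsection{A priori bounds}

\begin{lemma}\label{lem:apriori}
The number $\log E$ and the size of $u$ are polynomially bounded in the size of the input. Moreover
\begin{equation}\label{eq:infinity}
\abs{x^2\ph}\le2E\,(2/\abs x)^{1/N}\qquad\text{for }\abs x\ge2.
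\end{equation}
\end{lemma}
\begin{proof}
The mean value inequality gives $\delta^2\abs\ph\le E/\pi$. Since $q$ has at most simple poles, $(x-b)^2\ph$ vanishes at the points of $\overline X$ above $b$, and $x^2\ph$ at those above $\infty$. The ramification indices are at most $N$. The Schwarz lemma in the local parameters gives \eqref{eq:infinity} and
\[
\delta^2\abs\ph\le E\,(2^{L+1}\delta)^{1/N}\qquad\text{for }\delta\le2^{-L-1}.
\]
By Riemann--Hurwitz, $q$ has $O(nN)$ zeros. It remains to bound $E$.

Let $\Gamma$ be the graph whose vertices are the sheets, with an edge from $j$ to $\sigma_b(j)$ for each pair $(b,j)$. We realize its edges in $X$ by lifting loops based at $-2i$, of bounded length, which cross only $L_b$ and satisfy $\delta\ge2^{-L-1}$. Each edge then has $q$-length at most $C2^L\sqrt E$.

The paths $g_{b,j}$, which we may take nonempty, define a map from a subdivision of $\Gamma$ to the dual graph. This subdivision has $\ell$ edges, where $\ell$ is the total length of the paths. The map is surjective on fundamental groups. By Stallings \cite{Stallings}, it factors as at most $\ell$ folds followed by an immersion, and by surjectivity every cyclically reduced closed path lifts through this immersion. A closed path of length $k$ lifts through a fold, up to homotopy, to one of length at most $3k$: insert the two folded edges wherever consecutive lifts do not meet.

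Now $\gamma_i$ follows a cyclically reduced path in the dual graph, of some length $k_i$, and $\sum h_ik_i=\sum w_e$. So it is homotopic to a path with at most $3^\ell k_i$ edges in $\Gamma$. The circumference $c_i$ of the $i$-th cylinder is the least $q$-length in its homotopy class \cite{Strebel}. Therefore
\[
E=\sum_ih_ic_i\le C\,2^L3^\ell\sqrt E\,\sum_ew_e.\qedhere
\]
\end{proof}

\subsection{Values near the punctures}

\begin{proof}[Proof of Theorem~\ref{thm:js}]
Let $R\ge2$ be a power of two and let $\abs x\ge R$. Starting from $x$ on sheet $j$, follow the circle about $0$ until it closes up on $X$. This takes at most $N$ turns, and the crossings give an explicit element $g\in\pi_1(Y)$. By \eqref{eq:infinity},
\[
d\big(u_j(x),g\,u_j(x)\big)\le2\pi N\sqrt{2E}\,(2/R)^{1/(2N)}.
\]
All points above $\infty$ are punctures, so $g$ is peripheral. It fixes the vertex $y$ of $T$ whose region contains the corresponding cusp. It fixes no edge, because no $\gamma_i$ is peripheral. So $y$ is its only fixed point, and $y$ is the midpoint of $[z,gz]$ for every $z\in T$.

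Taking for $z$ a base vertex, we compute $y$. Taking $z=u_j(x)$, we see that $d(u_j(x),y)\le2^{-D-1}$ once $\log R$ is polynomially large. This provides the boundary values for $x\mapsto u(Rx)$. By Theorem~\ref{thm:dirichlet} and Lemmas~\ref{lem:dualtree} and~\ref{lem:apriori}, we can evaluate $u$ at any point and to any precision in polynomial time.

Proposition~\ref{prop:recover}, applied to a rescaling $x\mapsto u(Rx)$, now gives the values of $\ph$ and the area of $q$ above $R\Sigma$. By \eqref{eq:infinity} the remaining area is at most $4\pi N^2E\,(2/R)^{1/N}$. This is below $2^{-D-1}$ for a polynomially large $\log R$.
\end{proof}

\section{Outlook}\label{sec:outlook}

\subsection{Practical algorithms}

The algorithm has not been implemented, and its constants and exponents are far too large for direct use. In practice one would run a few rounds to find the graph, and then apply Newton's method to the period equations. We do not know whether a running time quasi-linear in $D$ is possible uniformly, including the configurations where zeros collide.

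\subsection{Generalizations}

Theorem~\ref{thm:js} does not cover closed surfaces. The punctures supply the boundary values that make the iteration contract, and on a closed surface the contraction would have to come from the branching of the tree.

Minimal capacity in an external field and the vector problems of Hermite--Pad\'e approximation are also left open. For the latter, trees would presumably have to be replaced by targets of higher rank, and Lemma~\ref{lem:flat} would need a substitute.

\end{document}
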